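\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{refthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Link packings and the number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin and Portnoy showed that exponentially many mutually split copies of a link fit into a cube with the components of each copy a fixed distance apart, at a rate depending on a diagram of the link. We show that the rate is at least $cm^{-3/2}$ for every link with $m$ components, and that this is sharp whenever the components are pairwise linked. In particular, $m^{-3/2}$ is the order of the rate for $m$ Hopf fibers, where the previous bounds were $m^{-2}$ and $m^{-1}\log m$. The packed links need not have the same type, which gives a converse to a theorem of Freedman.
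\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Freedman \cite{F1} asked how many links fit into a box when only certain pairs of components have to stay apart. Call a link \emph{$\epsi$-separated} if any two of its components are at distance at least $\epsi$. An \emph{$\epsi$-diagonal embedding} of links $L_1,\dots,L_n$ is an embedding of their union in $[0,1]^3$ satisfying two conditions:
\begin{enumerate}
\item \textbf{Topological condition:} The $L_i$ lie in pairwise disjoint balls.
\item \textbf{Geometric condition:} Each $L_i$, taken by itself, is $\epsi$-separated.
\end{enumerate}
The \emph{packing number} $n_L(\epsi)$ is the largest number of copies of $L$ that have such an embedding. All our links are tame.

The order of growth in $\epsi$ is known. Manin and Portnoy \cite[Theorem 1.1]{MP} proved that $n_L(\epsi)\ge\exp(C(L)\epsi^{-3})$ for small $\epsi$, and conjectured a matching upper bound unless $L$ is a split union of knots. Freedman \cite[Theorem 1]{F2} proved their conjecture: an $\epsi$-diagonal embedding contains at most $\exp(O(\epsi^{-3}))$ nonsplit links with two or more components, whatever their types. What remains is the constant in the exponent, which we record as
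\[h^-(L)=\liminf_{\epsi\to0}\epsi^3\log n_L(\epsi),\qquad h^+(L)=\limsup_{\epsi\to0}\epsi^3\log n_L(\epsi).\]

The construction of \cite{MP} sets aside part of the cube for each crossing of a diagram, so its constant deteriorates as the link becomes more complicated. We show that a bound on the number of components is all that is needed. Throughout, $c$, $C$, and the constants implied by $O(\cdot)$ and $\asymp$ are positive and \emph{absolute}; they may change from line to line.

\begin{thm}\label{lower}
There are constants $c,C_0>0$ with the following property. Let $C_0m\epsi\le1$, and let $L_1,\dots,L_n$ be links with at most $m$ components, each of which has a $C_0m\epsi$-separated embedding in $[0,1]^3$. If
\[n\le\exp(cm^{-3/2}\epsi^{-3}),\]
then $L_1,\dots,L_n$ have an $\epsi$-diagonal embedding. In particular, $h^-(L)\ge cm^{-3/2}$ for every link $L$ with $m$ components.
\end{thm}

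Freedman notes in \cite{F2} that the lower bound of \cite{MP} is a converse to his theorem only when boundedly many link types occur. Theorem \ref{lower} removes this restriction for links with boundedly many components: up to constants, $\exp(c\epsi^{-3})$ such links fit into the cube together as soon as each of them fits alone.

The exponent $3/2$ is optimal:

\begin{thm}\label{upper}
Let $L$ be a link.
\begin{enumerate}
\item If $E\ge1$ of the two-component sublinks of $L$ are nonsplit, then $n_L(\epsi)\le\exp(CE^{-3/4}\epsi^{-3})$ for every $\epsi>0$.
\item If $L$ is nonsplit and has $m\ge2$ components, then $h^+(L)\le C/m$.
\end{enumerate}
\end{thm}

The test case considered in \cite{MP} is the link $L(m)$ formed by $m$ fibers of the Hopf map. For $m\epsi\ll1$, \cite[Theorem 7.3]{MP} places $\log n_{L(m)}(\epsi)$ between constant multiples of $m^{-2}\epsi^{-3}$ and $m^{-1}(\log m)\epsi^{-3}$, and leaves open which is nearer the truth. We determine the order, in a larger range:

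\begin{thm}\label{hopf}
For every $0<\eta<1/2$ there is a $c_\eta>0$ such that whenever $2\le m\le c_\eta\epsi^{-3/2+\eta}$,
\[\exp(cm^{-3/2}\epsi^{-3})\le n_{L(m)}(\epsi)\le\exp(Cm^{-3/2}\epsi^{-3}).\]
\end{thm}

When only a few components interact at a time, the lower bound improves:

\begin{thm}\label{diagram}
Suppose that all crossings of some diagram of $L$ lie in disjoint disks $\Delta_1,\dots,\Delta_g$, and that $m_t$ components meet $\Delta_t$. Then $h^-(L)\ge c\big/\sum_t m_t^{3/2}$.
\end{thm}

Together, these results give the exact range of the rate.

\begin{cor}\label{range}
Every nonsplit link with $m\ge2$ components satisfies
\[cm^{-3/2}\le h^-(L)\le h^+(L)\le Cm^{-1}.\]
If all two-component sublinks are nonsplit, then $h^\pm(L)\asymp m^{-3/2}$. If $L$ is a nontrivial Brunnian link, then $h^\pm(L)\asymp m^{-1}$. Every intermediate order occurs.
\end{cor}

We do not determine the rate of every individual link, and we do not know whether $h^-=h^+$. Unlike the construction of \cite{MP}, ours does not make the individual components thick. The range of $m$ left out of Theorem \ref{hopf} is discussed at the end of the paper.

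\subsection{Relation to ropelength}
Buck and Simon \cite{BS} showed that ropelength is at least a constant times the $3/4$ power of crossing number, and twisted bundles of strands such as $L(m)$ attain this order \cite{CKS}. The exponent $3/4$ in Theorem \ref{upper} has the same source, and our count of nearby pairs of strands is modeled on theirs. A single $\epsi$-separated copy of $L(m)$ needs a cube of side $\asymp\epsi\sqrt m$ \cite[Theorem 7.1]{MP}. So Theorem \ref{hopf} says that each cube of this size contributes a constant factor to the packing number.

\subsection{Proof ideas}
As in \cite{MP}, we label the copies by words and give their components tentacles whose routes depend on the word. Where tentacles of different copies meet, we can clasp them. Two new things are needed. First, every component of one copy should meet every component of every other copy, although we cannot afford a separate region for each pair of components. This is arranged by a code of the kind introduced by Gargano, K\"orner and Vaccaro \cite{GKV}. Second, the clasps belonging to different pairs are then entangled with one another. We show that they can nevertheless be used to split the copies, by an induction on the difference in height of the strands at a crossing.

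For the upper bounds we use Freedman's strategy of coloring a tiling \cite{F1}, and his surgery argument \cite{F2} to bound the number of copies sharing a coloring. The gain comes from coloring for just one well-chosen pair of sublinks, using tiles as large as the distance between them allows.

\section{A uniform exponential lower bound}\label{S:lower}

In this section we prove Theorem \ref{lower}. We work at the scale where the separation is about $1$. The packing is built in a box with a long beam attached, and the beam is folded up at the end.

Fix a power of two $M$, and give $G=\{1,\dots,M\}$ the structure of a vector space over $\ZZ/2$, with addition $\oplus$. We consider links with at most $M^2$ components, labeled by distinct pairs $(a,b)\in G^2$. We call $a$ the \emph{row} of the component.

\subsection{A covering code}
Codes in which the difference of any two words takes every value were constructed by Alon and Alweiss \cite{AA}, using the method of \cite{GKV}. Theorem \ref{hopf} requires much shorter words than their construction provides. We obtain these from lattice points on a strictly convex surface, a device going back to Behrend \cite{Beh}.

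\begin{lem}\label{code}
For every integer $D\ge1$ there is a $C_D$ such that for every integer $K\ge C_DM^{1+2/D}$ there is a set $\mathcal C\subset(G\times\ZZ/2)^K$ of at least $2^{K/6}$ words with the following property. For distinct $w,w'\in\mathcal C$ and every $d\in G$, there is a position $p$ with $w_p-w'_p=(d,1)$.
\end{lem}

\begin{proof}
Let $q=\lceil M^{1/D}\rceil$, and choose distinct points $v_d$, $d\in G$, in
\[\bigl\{(t,|t|^2):t\in\{0,\dots,q-1\}^D\bigr\}\subset\ZZ^{D+1}.\]
The set $V$ of these points lies in $\prod_j[0,\ell_j)$, where $(\ell_j)=(q,\dots,q,Dq^2)$. Let $P$ be the set of lattice points in $\prod_j[0,(D+1)\ell_j)$. Then $K_0=|P+V|$ satisfies
\[K_0\le\Bigl(1+\frac1{D+1}\Bigr)^{D+1}|P|\le3|P|\le C_DM^{1+2/D}.\]
To each $S\subset P$ associate the word, with positions $p\in P+V$,
\[w^S_p=\sum_{d\,:\,p-v_d\in S}(d,1).\]
Since $w^S-w^{S'}=w^{S\triangle S'}$, we need to see that $w^S$ takes the value $(d,1)$ whenever $S\neq\emptyset$. By strict convexity, some linear functional $f$ attains its maximum on $V$ only at $v_d$. Let $s$ maximize $f$ on $S$. If $s+v_d=s'+v_{d'}$ with $s'\in S$, then $f(v_{d'})\ge f(v_d)$, so $d'=d$. Hence $w^S_{s+v_d}=(d,1)$.

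This gives at least $2^{K_0/3}$ words of length $K_0$. For $K\ge K_0$, take all concatenations of $\lfloor K/K_0\rfloor\ge K/(2K_0)$ of them, padded with zeros.
\end{proof}

\subsection{Standard position}
We call $z$ the \emph{height}, and draw diagrams in the $xy$-plane, as seen from above. The plane $y=0$ is the \emph{wall}; its \emph{front} is $y\ge0$ and its \emph{back} is $y\le0$. A labeled link transverse to the wall is in \emph{standard position of size $R\ge10M$} if the following hold.
\begin{enumerate}
\item Its front part $T$ lies in $[-R,0]\times[0,R]\times[-R,R]$, the front parts of distinct components are at distance at least $1/2$, and $y$ is a Morse function on $T$ with no interior local minima.
\item The back parts of the components lie in disjoint horizontal slabs, stacked in lexicographic order of the labels. The slab of $(a,b)$ is within $1/100$ of the plane $z=2a$.
\item The link meets the wall only where $x$ is within $1/100$ of an integer.
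\end{enumerate}
Thus the component $(a,b)$ crosses the wall near finitely many points $(x,0,2a)$ with $x\in\ZZ$, which we call its \emph{outlets}. By (1), different components have different outlets. No separation is required in the back.

\begin{lem}\label{standard}
Let $M$ be the least power of two with $M^2\ge m$, and let $\delta\le1$. A link with at most $m$ components which has a $\delta$-separated embedding in $[0,1]^3$ has a standard position of size $O(m/\delta)$.
\end{lem}

\begin{proof}
Dilate by $10m/\delta$, and translate the link into the region where $-x,y,z>4m$, keeping it within $O(m/\delta)$ of the origin. Number the components by $i\in\{1,\dots,m\}$. Let $\Gamma_i$ be the $1$-skeleton of the tiling by cubes with vertex set $(-i,i,i)+m\ZZ^3$. Any two of these graphs are at distance at least $1$. After a perturbation, the $i$th component misses the dual $1$-skeleton of this tiling, so it can be isotoped into a thin neighborhood of $\Gamma_i$, each point staying in its own tile. Points move by less than $2m$, so the components do not collide.

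Keep only the part of $\Gamma_i$ in a box of size $O(m/\delta)$, made of tiles, which contains the $i$th component and has $(-i,m+i,i)$ as its corner nearest the origin. If this component is in row $a$, join the corner to the outlet $(-i,0,2a)$ by the broken line through $(-i,m,i)$. The resulting graphs are still at mutual distance at least $1$.

From any point of a thin open neighborhood of the $i$th graph, taken in the maximum norm, there is a path in this neighborhood to the wall along which $y$ strictly decreases: follow the edges toward the outlet, decreasing $y$ very slightly along edges on which it is constant. Pull each local minimum of $y$ on the $i$th component along such a path and just through the wall, choosing the paths to be disjoint and otherwise to miss the link. The back part then consists of tiny arcs near the outlets, whose heights can be chosen to satisfy (2).
\end{proof}

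\subsection{Twists between different classes}
Consider finitely many punctures in the wall, at distinct heights and partitioned into classes. For an embedded arc $\alpha$ joining two punctures and missing the others, let $\tau_\alpha$ be the pure braid given by a full twist along $\alpha$. The \emph{standard arc} from $p$ to $q$ runs from $p$ in the positive $x$-direction until it is past all the punctures, then vertically to the height of $q$, and then horizontally back to $q$. The following fact is presumably well known.

\begin{lem}\label{twist}
If the ends of $\alpha$ lie in different classes, then $\tau_\alpha$ is a product of twists and inverse twists along standard arcs, each with its ends in different classes.
\end{lem}

\begin{proof}
Draw a ray from each puncture in the negative $x$-direction. We induct on the number of times $\alpha$ crosses these rays. Let $p,q$ be its ends. If $\alpha$ misses the rays of all other punctures, it lies in their complement, an open disk containing only the punctures $p,q$. It is then isotopic to the standard arc.

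Otherwise $\alpha$ crosses the ray of some $o\ne p,q$. Let $\xi$ be the crossing on this ray nearest to $o$. Let $\gamma_p$ and $\gamma_q$ be the arcs which follow $\alpha$ from $p$, respectively $q$, almost to $\xi$, and then run beside the ray to $o$. Let $\alpha'$ be obtained by pushing $\alpha$ at $\xi$ along the ray and across $o$. All three arcs cross the rays fewer times than $\alpha$.

A neighborhood of $\alpha\cup[\xi,o]$ is a disk with three punctures, in which $\alpha$ and $\alpha'$ pass on opposite sides of $o$. They differ by a full twist along either one of $\gamma_p,\gamma_q$. Therefore
\[\tau_\alpha=\tau_\gamma^{\pm1}\tau_{\alpha'}\tau_\gamma^{\mp1}\quad\text{for both }\gamma=\gamma_p\text{ and }\gamma=\gamma_q.\]
At least one of $p,q$ is in a different class from $o$. Choose $\gamma$ accordingly and apply the inductive hypothesis to $\gamma$ and $\alpha'$.
\end{proof}

\subsection{The construction}
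Let $X$ be the union of the \emph{box} $[-2R,1]\times[-2R,2R]^2$ and the \emph{beam} $[0,KM+1]\times[-10M,10M]^2$.

\begin{prop}\label{construction}
Let $\mathcal C$ be a code of length $K$ as in Lemma \ref{code}. Let $L_w$ be links in standard position of size $R$, indexed by distinct words $w\in\mathcal C$. Then their split union has an embedding in $X$ in which each $L_w$ is $1/4$-separated.
\end{prop}

\begin{proof}
Order the words arbitrarily. A \emph{color} is a triple $\kappa=(a,b,w)$ naming a component of some $L_w$. Number the colors consecutively in lexicographic order. Choose numbers $0<\theta_\kappa<1/100$ increasing with $\kappa$, and put $z_\kappa=2a+\theta_\kappa$. Moving each $L_w$ vertically by less than $1/40$, we arrange that the back part of $\kappa$ lies in a slab about $z=z_\kappa$, as thin as we like. Perturb so that the union of the $L_w$ has a generic diagram and meets the wall at distinct heights. Let $T$ be the front part of this union.

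Call a crossing \emph{external} if its strands belong to different links $L_w$. Call it a \emph{defect} if a smaller color passes over a larger one. The \emph{span} of a defect is the difference of its two colors. At present there are no defects in the back.

\smallskip\noindent\textbf{Step 1: splitting the links.}
We claim that the split union has a diagram whose front part is that of $T$, and in which all defects in the back are external.

Change external crossings so that $L_w$ passes over $L_{w'}$ whenever $w>w'$. The result is a diagram of the split union. In the back, all of its defects are external. In the front, $T$ has been replaced by a tangle $T'$.

Each crossing change in the front amounts to inserting a full twist along a short arc in a plane $y=\text{const}$. Since $y$ has no local minima, both strands continue monotonically to the wall. We can therefore slide the twist to the wall, carrying the arc through the planes $y=\text{const}$ and keeping it away from the local maxima. It follows that $T'$ is isotopic, relative to its endpoints, to $T$ with a braid $\beta$ attached at the wall. This braid is a product of twists and inverse twists along arcs joining different links $L_w$. By Lemma \ref{twist}, we may take the arcs to be standard.

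Place $\beta$ just behind the wall. A twist along a standard arc is performed by moving two punctures aside at constant height, twisting them, and moving them back. Its only defect is one of the two crossings of the twist itself, and this is external. The claim follows.

\smallskip\noindent\textbf{Step 2: tentacles.}
Let $\phi:[0,6M]\to\RR$ be the piecewise linear function with $\phi(0)=0$, $\phi(2M)=2M$, $\phi(6M)=-2M$. Write $w_p=(s_p,e_p)$ with $s_p\in G$ and $e_p\in\{0,1\}$. For $1\le p\le K$, the $p$th \emph{tentacle} of $\kappa=(a,b,w)$ is the curve
\[x=(p-1)M+(b\oplus s_p),\qquad z=z_\kappa+e_p\phi(y),\qquad 0\le y\le6M.\]
For now the tentacles are only routes along which $\kappa$ may travel.

Suppose that $\kappa=(a,b,w)$ and $\kappa'=(a',b',w')$ with $w\ne w'$. Choose $p$ with $w_p-w'_p=(b\oplus b',1)$. The two $p$th tentacles lie in a common plane $x=x_{\kappa\kappa'}$, and exactly one of them is horizontal. Since $0<|z_\kappa-z_{\kappa'}|<2M$, they meet. Their initial segments, up to the first meeting point, form an embedded arc $\rho_{\kappa\kappa'}$ in the front half of this plane, with its ends on the wall at heights $z_\kappa$ and $z_{\kappa'}$.

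\smallskip\noindent\textbf{Step 3: moving the defects to the tentacles.}
Choose a defect in the back of maximal span, with colors $\kappa<\kappa'$. It is external. Join it by an embedded path in the half-plane $y<0$, transverse to the diagram and missing the other crossings, to an unused point of the line $y=0$ very near $x_{\kappa\kappa'}$. Drag the crossing along this path and just into the front. Four parallel strands trail behind it, two of each color.

Whenever the path meets a strand, of color $\mu$ say, we may pass the crossing and its trail either entirely over or entirely under that strand. Both choices are isotopies. We choose as follows.
\begin{itemize}
\item If $\mu\le\kappa$, pass over. If $\mu\ge\kappa'$, pass under. No defect is created.
\item If $\kappa<\mu<\kappa'$ and $\mu,\kappa$ belong to different links, pass over. The new defects are between $\kappa$ and $\mu$.
\item If $\kappa<\mu<\kappa'$ and $\mu,\kappa$ belong to the same link, pass under. The new defects are between $\mu$ and $\kappa'$, which belong to different links.
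\end{itemize}
Every new defect is external and has smaller span. Hence, after finitely many repetitions, no defects remain in the back. The front of the diagram then consists of $T$ and finitely many small \emph{caps}, each made of two arcs crossing once. We take the caps to lie over disjoint short intervals of the $x$-axis.

\smallskip\noindent\textbf{Step 4: realizing the diagram.}
As there are no defects in the back, we can lift the diagram so that the front contains $T$ and the back part of each color $\kappa$ lies in a thin neighborhood of the strip $\{-1\le y\le0,\ z=z_\kappa\}$.

A cap with colors $\kappa,\kappa'$ lifts to a thin neighborhood of a vertical segment from height $z_\kappa$ to height $z_{\kappa'}$. The color $\kappa$ follows one half of the segment, $\kappa'$ follows the other, and the crossing is in the middle. This cap is alone in the front half of a thin slab parallel and very close to the plane $x=x_{\kappa\kappa'}$. Within that half-slab, isotope the segment relative to its ends onto a translate of $\rho_{\kappa\kappa'}$, taking the midpoint to the meeting point of the tentacles. After this is done for all caps, the front part of each color lies in $T$ or very near its own tentacles.

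Now we treat the back. In the $(y,z)$-plane, let $\lambda_\kappa$ be the broken line with vertices
\[(0,z_\kappa),\qquad(-b-\theta_\kappa,z_\kappa),\qquad(-b-\theta_\kappa,2a-1).\]
These arcs are disjoint, since those in a given row are nested. So there is a homeomorphism of the half-plane $y\le0$, fixing its boundary, which takes each segment $[-1,0]\times\{z_\kappa\}$ to $\lambda_\kappa$. Apply it to the back, leaving $x$ and the front unchanged. The back part of $\kappa$ now lies in a thin neighborhood of the sheet $\RR\times\lambda_\kappa$, and these neighborhoods are disjoint.

The \emph{comb} of $\kappa$ is the following subset of its sheet. Its \emph{spine} is the product of $[-R,KM]$ with the far endpoint of $\lambda_\kappa$. Its \emph{teeth} are the arcs $\{x\}\times\lambda_\kappa$, where $x$ runs over the $x$-coordinates of the outlets and tentacles of $\kappa$. The color $\kappa$ meets the wall only near the ends of the teeth. The sheet can be shrunk into a neighborhood of the comb while fixing the part near these ends. Thus an isotopy inside the neighborhood of the sheet moves the back part of $\kappa$ to within $1/50$ of its comb. The whole link now lies in $X$.

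\smallskip\noindent\textbf{Step 5: separation.}
Fix $w$. Every point of a component of $L_w$ is within $1/20$ of its \emph{model}: the union of its original front part, its tentacles and its comb, with $\theta_\kappa$ replaced by $0$. We compare the models of two different components of $L_w$.

In the front, the original parts lie in $x\le0$ and are $1/2$ apart, while the tentacles lie in $x\ge1$. Two tentacles either lie in planes at least $1$ apart or share both $p$ and $b$. In the latter case they are graphs of $1$-Lipschitz functions differing by a constant at least $2$, so they are more than $1$ apart.

In the back, a comb in row $a$ lies in $2a-1\le z\le2a$, so combs in different rows are at least $1$ apart. Within a row, the spines are at least $1$ apart, the teeth of different combs lie at different integer values of $x$, and each tooth is at distance at least $1$ from the other spines.

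Finally, a point of a comb either has $y\le-1$ or lies on the initial horizontal piece of a tooth. In the latter case, any point in the front is at least as far from it as from the end of that tooth on the wall. That end is within $1/50$ of the front part of the same model.

The models are therefore at least $1/2-1/50$ apart, and $L_w$ is $1/4$-separated.
\end{proof}

The beam has length $O(KM)$ and width $O(M)$. Fold it back and forth, using bends of radius comparable to its width and leaving the box fixed. This gives an orientation-preserving embedding $f$ of $X$ in a cube of side $O(R+MK^{1/3})$ with $|f(u)-f(v)|\ge c\min(1,|u-v|)$. Since $X$ is a ball, $f$ preserves link types. After rescaling, the links in Proposition \ref{construction} have an $\epsi$-diagonal embedding whenever
\begin{equation}\label{fold}
R+MK^{1/3}\le2c_1/\epsi,
\end{equation}
where $c_1>0$ is an absolute constant.

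\begin{proof}[Proof of Theorem \ref{lower}]
Let $M$ be the least power of two with $M^2\ge m$, and put
\begin{equation}\label{K}
K=\bigl\lfloor(c_1/(M\epsi))^3\bigr\rfloor.
\end{equation}
By Lemma \ref{standard}, all the links have standard positions of size $R=O(1/(C_0\epsi))$. So \eqref{fold} holds if $C_0$ is large. Moreover $1/\epsi\ge C_0m\ge C_0M^2/4$, so for large $C_0$ we have $K\ge C_1M^3$, and Lemma \ref{code} applies with $D=1$. It provides at least $2^{K/6}\ge\exp(cm^{-3/2}\epsi^{-3})$ words, and Proposition \ref{construction} gives the embedding. A fixed link satisfies the hypothesis for all small $\epsi$, which proves the last assertion.
\end{proof}

\section{Lower bounds from diagrams}

In this section we prove Theorem \ref{diagram} by giving each disk its own beam. The \emph{stack} of a link or tangle diagram consists of $n$ slightly displaced copies of it, with later copies passing over earlier ones. The stack of a diagram of $L$ represents $n$ split copies of $L$. Isotopic tangles have isotopic stacks, since each copy can be moved within its own horizontal layer.

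\begin{proof}[Proof of Theorem \ref{diagram}]
Let $J_t$ be the tangle over $\Delta_t$, with its strands labeled according to the components of $L$. Let $M_t$ be the least power of two with $M_t^2\ge m_t$.

Extend the notion of standard position to tangles by allowing the front part to have additional endpoints on the face $y=R$, with distinct $x$-coordinates. From these the strands continue straight to $\partial X$. Each $J_t$ has such a position, for some $R$. Indeed, put its endpoints where $y$ is largest, and pull its local minima of $y$ down to a common plane, at places with distinct $x$-coordinates. Dilate until strands with different labels are far apart. Then continue each minimum to an outlet, along a plane of its own on which $x$ is an integer.

The proof of Proposition \ref{construction} applies unchanged to $n\le2^{K/6}$ slightly displaced copies of $J_t$, for large $K$. Step 1 begins by passing to their stack, and all later moves are isotopies fixing the additional endpoints. We obtain the stack of $J_t$ inside a region $X_t$, with beam of volume $O(KM_t^3)$, so that in each copy the strands with different labels are $1/4$ apart.

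Now fix, independently of $K$, an arrangement of $L$ in the half-space $x\le1$ in which each $J_t$ lies in a translate of its box. We place the boxes at widely separated heights, with their right-hand faces on the plane $x=1$, and we keep the connecting arcs of different components at least $1/2$ apart. Attach the beams, substitute the tangles just constructed, and replace each connecting arc by $n$ arcs very close to it, as in the stack. The result is $n$ split copies of $L$, each $1/4$-separated.

As $K\to\infty$, only the lengths of the beams change. They can be folded into disjoint slabs, of thickness proportional to $M_t^3$, in a cube of side $O((K\sum_tM_t^3)^{1/3})$ which also has room for the fixed part of the arrangement. After rescaling, we may thus take $K\ge c\epsi^{-3}/\sum_tm_t^{3/2}$ for all small $\epsi$.
\end{proof}

\section{Sharp upper bounds}

In this section we prove Theorem \ref{upper}. Say that a knot $A$ is \emph{linked with} a disjoint link $B$ if every ball containing $A$ meets $B$. The first lemma is a version of the surgery argument of \cite{F2}.

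\begin{lem}\label{genus}
Let $A_w\cup B_w$, $1\le w\le n$, be links in disjoint balls, with $A_w$ linked with $B_w$. If a compact polyhedron $U\subset\RR^3$ contains every $A_w$ and misses every $B_w$, then $n\le b_1(U)$.
\end{lem}

\begin{proof}
Let $N$ be a thin regular neighborhood of $U$, with boundary transverse to the boundaries of the balls. The total genus of $\partial N$ is $b_1(U)$. An innermost circle of intersection on one of these spheres bounds a disk there. Add a thin neighborhood of this disk to $N$, or remove one from $N$, according to the side on which it lies. This removes the circle and does not increase the total genus. The region $N$ still contains every $A_w$ and misses every $B_w$. Repeat until $\partial N$ misses all the spheres.

Suppose that all components of $\partial N$ in the $w$th ball are spheres. They cut out a region of this ball which contains $A_w$, misses $B_w$, and is a ball with finitely many balls removed. Drilling tunnels which avoid $A_w$ turns it into a ball, a contradiction. So each of the $n$ balls contains a component of positive genus.
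\end{proof}

Given disjoint links $A,B\subset[0,1]^3$, call a closed dyadic cube in $[0,1]^3$ \emph{mixed} if it meets both. Let $W(A,B)\ge1$ be the number of mixed cubes. If $A$ and $B$ are at distance at least $\epsi$, every mixed cube has side greater than $\epsi/2$.

\begin{lem}\label{count}
Let $A_w\cup B_w\subset[0,1]^3$ be as in Lemma \ref{genus}, and suppose that $W(A_w,B_w)\le W$ for all $w$, where $W\ge1$. Then $n\le\exp(CW)$.
\end{lem}

\begin{proof}
Fix $w$. The parent of a mixed cube is mixed, so the unmixed children of mixed cubes tile $[0,1]^3$. Let $U_w$ be the union of the tiles that meet $A_w$. It contains $A_w$ and misses $B_w$. It is a union of at most $8W$ convex sets, so $b_1(U_w)\le(8W)^2$ by the nerve theorem.

To specify $U_w$, traverse the tree of mixed cubes, recording for each child whether it is mixed, a tile of $U_w$, or neither. This is a string of at most $8W$ symbols from an alphabet of three, so there are at most $3^{8W+1}$ possibilities. By Lemma \ref{genus}, each occurs for at most $(8W)^2$ values of $w$.
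\end{proof}

The pair $(A_w,B_w)$ may be chosen differently in each copy. It therefore remains to find, in a single $\epsi$-separated link, a linked pair with few mixed cubes. We use the following observation, for $r\ge\epsi/2$:
\begin{equation}\label{area}
\begin{gathered}
\text{a set of diameter at most $10r$ meets $O((r/\epsi)^2)$ components}\\
\text{of diameter at least $r$.}
\end{gathered}
\end{equation}
Indeed, choose a point of the set on such a component. The component has points at distances $0,\epsi,2\epsi,\ldots$ from this one, up to $r/2$, and there are at least $r/(2\epsi)$ of them. Taken over all the components, these points form an $\epsi$-separated subset of a ball of radius $O(r)$, so they number $O((r/\epsi)^3)$.

\begin{proof}[Proof of Theorem \ref{upper}]
Consider one $\epsi$-separated copy of $L$ in $[0,1]^3$. Below, $r$ and $d$ denote powers of two in $(\epsi/2,1]$.

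(1) Let $N(r)$ be the number of mixed cubes of side $r$, summed over the $E$ nonsplit pairs of components. Clearly $N(r)\le Er^{-3}$. We claim that also
\[N(r)=O(r\epsi^{-4}).\]
By \eqref{area}, the pairs in which both components have diameter at least $r$ contribute $O(r^{-3}(r/\epsi)^4)=O(r\epsi^{-4})$.

In a nonsplit pair, each component meets the convex hull of the other. In particular, both have diameter at least $\epsi$. Suppose that the smaller diameter lies in $[d,2d)$, where $d<r$. Then both components meet the $2d$-neighborhood of some dyadic cube of side $d$. By \eqref{area} there are $O(d^{-3}(d/\epsi)^4)=O(d\epsi^{-4})$ such pairs. Each contributes at most $8$ to $N(r)$, because a set of diameter less than $r$ meets at most $8$ dyadic cubes of side $r$. Summing over $d<r$ proves the claim.

The two bounds on $N(r)$ have the same order at $r=\epsi E^{1/4}$, and they decay geometrically on either side. Hence $\sum_rN(r)=O(E^{1/4}\epsi^{-3})$, and some nonsplit pair has $O(E^{-3/4}\epsi^{-3})$ mixed cubes. Choose such a pair in every copy and apply Lemma \ref{count}.

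(2) Every component $A$ of $L$ is linked with $L-A$. Count the pairs consisting of a component and a dyadic cube of side $r$ which it meets. Components of diameter at least $r$ contribute $O(r^{-1}\epsi^{-2})$ by \eqref{area}, and the others contribute at most $8m$. Summing over $r$, we find a component $A$ with
\[W(A,L-A)=O\bigl(m^{-1}\epsi^{-3}+\log(2/\epsi)\bigr).\]
Apply Lemma \ref{count} and let $\epsi\to0$.
\end{proof}

\section{Dependence on the number of components}

In this section we apply the preceding results to specific links, starting with the Hopf fibers.

\begin{refthm}{\ref{hopf}}
For every $0<\eta<1/2$ there is a $c_\eta>0$ such that $\log n_{L(m)}(\epsi)\asymp m^{-3/2}\epsi^{-3}$ whenever $2\le m\le c_\eta\epsi^{-3/2+\eta}$.
\end{refthm}

\begin{proof}
The upper bound is Theorem \ref{upper}(1) with $E=\binom m2$.

For the lower bound, let $M$ be the least power of two with $M^2\ge m$. We first give a standard position of size $O(M)$. For each of $m$ labels $(a,b)$, take the boundary of the rectangle
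\[|x+20M|\le10M+b,\qquad -b\le y\le100M+b,\qquad z=2a.\]
Raise it by a tiny multiple of $b$, and round it slightly so that $y$ has a single nondegenerate maximum in the front. These curves form a closed trivial braid about the vertical line $x=-20M$, $y=50M$.

For $0\le y\le100M$, rotate the bundle of right-hand sides through the angle $2\pi y/(100M)$ about the line $x=-10M$, $z=0$. This inserts a full twist on all $m$ strands. For the appropriate direction of rotation, the result is $L(m)$. The rotating strands are within $3M$ of the axis of rotation, so they move sideways at speed less than $1/5$ as $y$ varies. Two points on different strands whose $y$-coordinates differ by $t$ are thus at distance at least $\max(t,1-t/5)>1/2$. We have obtained a standard position of size $R=O(M)$.

Choose $D$ with $3D/(2D+1)>3/2-\eta$, and define $K$ by \eqref{K}. The hypothesis $K\ge C_DM^{1+2/D}$ of Lemma \ref{code} holds once $\epsi^{-3}$ exceeds $m^{2+1/D}$ times a constant depending on $D$. This is so in the stated range if $c_\eta$ is small, and then \eqref{fold} holds as well. Proposition \ref{construction} gives $n_{L(m)}(\epsi)\ge2^{K/6}$.
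\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
The general bounds, and the case in which all pairs are nonsplit, follow from Theorems \ref{lower} and \ref{upper}.

A nontrivial Brunnian link is nonsplit, and $m-1$ of its components lie in disjoint balls. Shrinking these balls, we get a diagram in which those components lie in disjoint disks, each disk meeting just one other component, namely the remaining one. The crossings outside these disks are self-crossings of the remaining component, and they can be enclosed in one further disk. Theorem \ref{diagram} gives $h^-(L)\ge c/m$.

Finally, for $2\le k\le m$, form $L$ by adding to $L(k)$ a set of $m-k$ small meridians of one component. Theorem \ref{diagram}, with one disk for $L(k)$ and one for each meridian, and the two parts of Theorem \ref{upper} give
\[h^\pm(L)\asymp\frac1{m+k^{3/2}}.\]
As $k$ varies, this takes every order between $m^{-1}$ and $m^{-3/2}$.
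\end{proof}

A single copy of $L(m)$ fits into the cube for $m$ up to order $\epsi^{-2}$, and our upper bound holds throughout this range. The exponent $3/2$ in the range of Theorem \ref{hopf} is the limit of any construction in which all components of different copies meet. By volume, a typical component passes through $O(\epsi^{-3}/m)$ tiles of side $\epsi$, so it comes near only $O(\epsi^{-3}/m)$ components of another copy. This is fewer than $m$ when $m\gg\epsi^{-3/2}$. We do not know whether $\log n_{L(m)}(\epsi)\asymp m^{-3/2}\epsi^{-3}$ persists beyond that point.

\end{document}
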